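\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\pO}{\partial\Omega}
\newcommand{\ow}{\overline\omega}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{\Large\bf Solvability of $L^p$-Neumann Problems for the Fractional Laplacian on Lipschitz Domains, Uniformly as $s\to1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and let $\delta$ be the distance to $\pO$. We consider $(-\Delta)^su=0$ in $\Omega$ with the nonlocal Neumann condition $\mathcal N_su=a_sq$ outside $\Omega$, where $a_s=(1-s)\delta^{-s}/(1+\delta^{n+s})$. We prove existence, uniqueness and the non-tangential estimate
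\[
\big\|(\delta^{1-s}|\nabla u|)^*\big\|_{L^p(a_s\,dz)}\le C\|q\|_{L^p(a_s\,dz)},\qquad 1<p\le 1+\frac1s+\varepsilon,
\]
with $\varepsilon>0$ and $C$ independent of $s\in[s_0,1)$. This is a fractional form of the theorem of Dahlberg and Kenig. Ma and Yang proved the case $p=2$ with a constant depending on $s$. We also obtain weighted and Besov estimates and a weak type bound at $p=1$. Counterexamples show that $(1,2]$ is exactly the set of exponents for which the estimate holds for all $s$ and all Lipschitz domains.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Fix $n\ge2$, an order $s\in(0,1)$ and a bounded Lipschitz domain $\Omega\subset\R^n$, and write $\Omega^c:=\R^n\setminus\Omega$. Our subject is the exterior Neumann problem of Dipierro, Ros-Oton and Valdinoci \cite{DRV17},
\begin{equation}\label{N}
\left\{\begin{aligned}(-\Delta)^su&=0&&\text{in }\Omega,\\ \mathcal N_su&=g&&\text{in }\Omega^c.\end{aligned}\right.
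\end{equation}
With $K(x,y):=|x-y|^{-n-2s}$ and $c_{n,s}:=s4^s\pi^{-n/2}\Gamma(\frac n2+s)/\Gamma(1-s)$, the two operators are
\begin{align*}
(-\Delta)^su(x)&:=c_{n,s}\,\mathrm{P.V.}\int_{\R^n}K(x,y)[u(x)-u(y)]\,dy,\\
\mathcal N_su(z)&:=c_{n,s}\int_\Omega K(z,y)[u(z)-u(y)]\,dy.
\end{align*}
Let $\delta(x):=\operatorname{dist}(x,\pO)$. As in \cite{CFR26,MY}, we write $g=a_sq$ and measure $q$ with respect to
\[
d\sigma_s:=a_s\,dz\ \text{ on }\Omega^c,\qquad a_s:=(1-s)\frac{\delta^{-s}}{1+\delta^{n+s}}.
\]
The non-tangential maximal function of a function $h$ on $\Omega$ is
\[
h^*(z):=\sup_{\Gamma(z)}|h|,\qquad \Gamma(z):=\{x\in\Omega:|x-z|\le2\delta(x)\},\qquad z\in\Omega^c,
\]
where $\sup\varnothing:=0$. For an open set $U$, put $\mathcal Q_U:=\R^{2n}\setminus(U^c\times U^c)$ and
\[
\E_U(u,\phi):=\frac{c_{n,s}}2\iint_{\mathcal Q_U}K(x,y)[u(x)-u(y)][\phi(x)-\phi(y)]\,dx\,dy.
\]
Let $\mathcal V$ consist of the measurable $u$ on $\R^n$ with $\|u\|^2_{L^2(\Omega)}+\E_\Omega(u,u)<\infty$.

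\begin{definition}
A \emph{solution} of \eqref{N} is a function $u\in C^\infty(\Omega)\cap L^1(\R^n,(1+|x|)^{-n-2s}dx)$ with $\int_\Omega u=0$ which satisfies the first equation everywhere in $\Omega$ and the second almost everywhere in $\Omega^c$. A \emph{weak solution} is a function $u\in\mathcal V$ with $\int_\Omega u=0$ and $\E_\Omega(u,\phi)=\int_{\Omega^c}g\phi$ for all $\phi\in\mathcal V$.
\end{definition}

If $q\in L^2(\sigma_s)$ has mean zero, there is exactly one weak solution \cite[Lemma 2.4]{MY}.

\subsection{Main results}

\begin{theorem}\label{t1}
Let $n\ge2$, $s_0\in(0,1)$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. There is $\varepsilon=\varepsilon(n,s_0,\Omega)>0$ with the following property. Suppose that
\[
s\in[s_0,1),\qquad 1<p\le1+\frac1s+\varepsilon,
\]
and that $q\in L^p(\sigma_s)$ satisfies $\int q\,d\sigma_s=0$. Then \eqref{N}, with $g=a_sq$, has exactly one solution $u$ such that $(\delta^{1-s}|\nabla u|)^*\in L^p(\sigma_s)$. For every integer $m\ge1$,
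\begin{align}
\big\|(\delta^{m-s}|D^mu|)^*\big\|_{L^p(\sigma_s)}&\le C\|q\|_{L^p(\sigma_s)},\label{main}\\
\Big[(1-s)\int_\Omega\delta^{(m-s)p-s}|D^mu|^p\,dx\Big]^{1/p}&\le C\|q\|_{L^p(\sigma_s)},\label{weighted}
\end{align}
where $C=C(n,s_0,p,m,\Omega)$ is independent of $s$. Moreover,
\begin{equation}\label{besov}
\|u\|_{B^{s+s/p}_{p,p}(\Omega)}\le C(n,s,p,\Omega)\|q\|_{L^p(\sigma_s)}.
\end{equation}
If $p\ge2$, then $u$ is the weak solution.
\end{theorem}

At $p=1$ there is a weak type substitute.

\begin{theorem}\label{t2}
Let $n$, $s_0$ and $\Omega$ be as in Theorem \ref{t1}, let $s\in[s_0,1)$, and let $q\in L^1(\sigma_s)$ have mean zero. Then \eqref{N}, with $g=a_sq$, has a solution $u$ such that
\[
\sigma_s\big(\{(\delta^{1-s}|\nabla u|)^*>\lambda\}\big)\le\frac{C(n,s_0,\Omega)}\lambda\|q\|_{L^1(\sigma_s)}\qquad\text{for all }\lambda>0.
\]
This solution is linear in $q$, and it is the one in Theorem \ref{t1} whenever that theorem applies.
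\end{theorem}

The third theorem limits the range on both sides.

\begin{theorem}\label{t3}
Let $n\ge2$.
\begin{itemize}
\item[\rm(i)] For each $s\in(0,1)$ and each bounded Lipschitz domain, there is no $C$ such that \eqref{main}, with $m=p=1$, holds for all weak solutions with $q\in L^2(\sigma_s)$.
\item[\rm(ii)] For each $p\in(2,\infty)$ there are a bounded Lipschitz domain $\Omega\subset\R^n$ and $s_1<1$ such that, for every $s\in(s_1,1)$, some bounded, compactly supported $q$ of mean zero has a weak solution with $(\delta^{1-s}|\nabla u|)^*\notin L^p(\sigma_s)$.
\end{itemize}
\end{theorem}

\begin{remark}
Ma and Yang \cite[Theorems 1.3 and 1.6]{MY} proved \eqref{main} for $m=1$, \eqref{weighted} and \eqref{besov} when $p=2$, with constants depending on $s$ and with uniqueness in the energy space. Their comparison with the classical estimate as $s\to1$ \cite[Remark 1.5]{MY} is formal. The uniformity in Theorem \ref{t1} and the uniqueness in the non-tangential class appear to be new already for $p=2$.
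\end{remark}

\begin{remark}
By Theorems \ref{t1} and \ref{t3}, the exponents admissible for all $s$ and all Lipschitz domains are exactly those in $(1,2]$. On each domain, the estimate is uniform in $s\ge s_0$ for $1<p\le2+\varepsilon$, and this $\varepsilon$ cannot be chosen independently of the domain. We do not determine the largest admissible exponent for one fixed $s$. In the plane it exceeds $1+1/s$, by an amount independent of the domain, when $s>1/2$ (Remark \ref{plane}).
\end{remark}

\subsection{Background and ideas of the proof}

For the Laplacian on a Lipschitz domain, Jerison and Kenig \cite{JK81} solved the $L^2$ Neumann problem by means of the Rellich identity. Dahlberg and Kenig \cite{DK87} then obtained the optimal range $1<p<2+\varepsilon$.

For the fractional Dirichlet problem, Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR26} proved an analogue of Dahlberg's theorem with constants stable as $s\to1$. For \eqref{N}, an energy theory stable in this limit is due to Grube and Hensiek \cite{GH24}. With $s$ fixed and $g=0$, boundary H\"older continuity was proved by Audrito, Felipe-Navarro and Ros-Oton \cite{AFR23}, and optimal regularity in $C^{1,1}$ domains by Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW}. The closest work is \cite{MY}. There the supremum over a cone is bounded by a sum over Whitney cubes, which leads to $\int_\Omega\delta^{2-3s}|\nabla u|^2$. At $s=1$ this integral diverges even for linear functions, so a uniform estimate needs another argument.

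We first prove a nonlocal Rellich inequality (Lemma \ref{rellich}). Following Savar\'e \cite{Sa98} and \cite[Lemma 3.1]{MY}, we compare the energy of $u$ with that of an inward translate. In \cite{MY} the energy of the strip uncovered by the translation is discarded. We keep it: it plays the part of the boundary integral of $|\nabla u|^2$, and it controls $u$ on each layer $\{\delta\sim t\}$.

To pass from layers to a maximal function, we use that the ordinary Laplacian of an $s$-harmonic function carries a factor $1-s$. So do the divergence and the curl of $\delta^{1-s}\nabla u$. The theorem of Coifman, McIntosh and Meyer \cite{CMM} then bounds the maximal function by a sum over layers with this factor in front, and the factor compensates for the number of layers.

For $p>2$ we combine the layer bound with a H\"older estimate. A similar combination is used for the Dirichlet problem in \cite{MYD}. We then apply a comparison argument in the manner of \cite{CP98,Shen07}, merged with Gehring's self-improvement \cite{Ge73}. For $p<2$ we use a Calder\'on--Zygmund decomposition. The cancellation comes from H\"older continuity by duality, as in \cite{DK87}, and masses are spread over larger balls, as in Tolsa's decomposition for non-doubling measures \cite{To01}.

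Section \ref{s2} contains preliminaries and Section \ref{s3} the H\"older estimate. Section \ref{s4} proves the Rellich inequality and the $L^2$ bound. Section \ref{s5} treats other exponents, and Section \ref{s6} proves the three theorems.

We close with notation. Throughout, $n\ge2$, $s\in[s_0,1)$, and
\[
\kappa:=1-s,\qquad\gamma:=\frac{s_0}{4n},\qquad\chi:=\frac n{n-s_0},\qquad d:=\operatorname{diam}\Omega .
\]
Unless we say otherwise, \emph{all constants, including those in $\ls$ and $\sim$, depend only on $n$, $s_0$, $\Omega$}, and on $p$ and $m$ where these occur. In particular $c_{n,s}\sim\kappa$. A \emph{boundary ball} is a ball $B=B(\xi,r)$ with $\xi\in\pO$. We write $\lambda B:=B(\xi,\lambda r)$ and $\Omega(\xi,r):=\Omega\cap B(\xi,r)$. The Hardy--Littlewood maximal operator on $\R^n$ is denoted by $M$.

\section{Preliminaries}\label{s2}

In this section we reduce \eqref{N} to an equation in $\Omega$ and record some basic inequalities, keeping track of their dependence on $s$.

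\subsection{Poincar\'e inequalities}

Define a measure on $\R^n$ by $d\mu:=\kappa\delta^{-s}\one_{\{\delta\le d\}}dx$. Since $\pO$ is locally a Lipschitz graph, $\mu(\R^n)\ls1$ and, for $\xi\in\pO$,
\begin{equation}\label{mu}
\mu(B(\xi,r))\ls r^{n-s}\quad(r>0),\qquad\mu(\Omega(\xi,r))\gtrsim r^{n-s}\quad(0<r\le d).
\end{equation}
Also, $\int_{B(x,r)}\delta^{-\theta}\ls r^{n-\theta}$ for every ball and every $\theta\in[0,1/2]$. Put
\[
[w]_U^2:=\kappa\iint_{U\times U}K(x,y)|w(x)-w(y)|^2\,dx\,dy .
\]

\begin{lemma}\label{poinc}
There is $\Lambda\ge1$ with the following property. Let $\xi\in\pO$, $0<r\le2d$, $U:=\Omega(\xi,r)$ and $U':=\Omega(\xi,\Lambda r)$, and let $w_U$ be the mean of $w$ on $U$. Then
\begin{gather}
r^{-s}\|w-w_U\|_{L^2(U)}+r^{-\frac s2}\|w-w_U\|_{L^2(U,\mu)}+r^{\frac{s_0}2-s}\|w-w_U\|_{L^{2\chi}(U)}\ls[w]_{U'},\label{P1}\\
\int_U|w-w_U|\,\delta^{-\gamma}\ls\int_{U'}\delta^{1-\gamma}|\nabla w|,\label{P2}
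\end{gather}
for $w\in H^s(\Omega)$ and $w\in C^1(\Omega)$, respectively.
\end{lemma}

\begin{proof}
For small $r$, some set between $U$ and $U'$ is a bi-Lipschitz image of a cube of side $r$, with $\delta$ comparable to the distance to one face. For the other $r$, a large $\Lambda$ gives $U'=\Omega$, which is a connected finite union of such sets and of interior open cubes. By scaling, it suffices to treat $Q=(0,1)^n$ with $\delta=x_n$.

We use the subdivision argument of \cite{BBM}. Let $\Psi(t)$ be the integral of $|w(x)-w(y)|^2$ over $x,y\in Q$ with $|x-y|<t$. Cutting each segment into $N$ equal parts gives $\Psi(\sqrt n)\le N^{n+2}\Psi(\sqrt n/N)$. Hence
\[
[w]_Q^2\gtrsim\kappa\int_0^1t^{-n-2s-1}\Psi(t)\,dt\gtrsim\Psi(\sqrt n)\,\kappa\int_0^1t^{2\kappa-1}dt\gtrsim\|w-w_Q\|_{L^2}^2 .
\]
Let $w_j$ be obtained by averaging $w$ over the dyadic cubes of side $2^{-j}$. The last inequality on each of these cubes gives $\|w-w_j\|_{L^2}\ls2^{-js}[w]_Q$. A function $h$ which is constant on these cubes satisfies
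\[
\|h\|_{L^2(\kappa x_n^{-s}dx)}\le2^{js/2}\|h\|_{L^2},\qquad\|h\|_{L^{2\chi}}\le2^{js_0/2}\|h\|_{L^2}.
\]
Taking $h=w_j-w_{j-1}$ and summing proves \eqref{P1}.

For \eqref{P2}, use $|w(x',t)-w(x',t')|\le\int_t^1|\partial_nw(x',\tau)|\,d\tau$ for $t<1/2<t'$. Multiply by $t^{-\gamma}$, integrate, and apply the ordinary Poincar\'e inequality on the upper half of $Q$.
\end{proof}

\subsection{The reduced problem}

For $z\notin\overline\Omega$ and $x,y\in\Omega$, set
\begin{gather*}
\rho(z):=\int_\Omega K(z,y)\,dy,\qquad Pv(z):=\frac1{\rho(z)}\int_\Omega K(z,y)v(y)\,dy,\\
k(x,y):=\int_{\Omega^c}\frac{K(x,z)K(y,z)}{\rho(z)}\,dz,\qquad J:=c_{n,s}(K+k).
\end{gather*}
The interior cone condition gives
\begin{equation}\label{rho}
\rho(z)\gtrsim\delta(z)^{-2s}(1+\delta(z))^{-n}.
\end{equation}
Following \cite{Ab20,AFR23}, we use the regional form
\[
\E(v,w):=\frac12\iint_{\Omega\times\Omega}J(x,y)[v(x)-v(y)][w(x)-w(y)]\,dx\,dy .
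\]
If $v\in H^s(\Omega)$ is extended to $\Omega^c$ by $Pv$, then $v\in\mathcal V$ and, for every $\phi\in\mathcal V$,
\begin{equation}\label{red}
\E_\Omega(v,\phi)=\E(v,\phi),\qquad[\phi]_\Omega^2\ls\E(\phi,\phi)\le\E_\Omega(\phi,\phi).
\end{equation}
This follows by expanding around the mean $Pv(z)$; see \cite[Lemma 2.5]{MY}.

For $f\in L^2(\Omega)$ of mean zero, let $v=Sf$ be the element of $H^s(\Omega)$ of mean zero with $\E(v,w)=\int_\Omega fw$ for all $w\in H^s(\Omega)$. We always extend $v$ by $Pv$. By \eqref{red}, $(-\Delta)^sv=f$ in $\Omega$ in the sense of distributions.

The next bound is essentially contained in \cite{AFR23}.

\begin{lemma}\label{kernel}
For $x,y\in\Omega$ and $D:=|x-y|+\delta(x)+\delta(y)$,
\[
k(x,y)\ls D^{-n-2s}\log\frac{2D}{\min\{\delta(x),\delta(y)\}}.
\]
Consequently,
\begin{equation}\label{J}
J(x,y)\ls\kappa K(x,y)\Big[1+\Big(\frac{|x-y|}{\delta(x)}\Big)^\gamma+\Big(\frac{|x-y|}{\delta(y)}\Big)^\gamma\Big].
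\end{equation}
\end{lemma}

\begin{proof}
By symmetry, consider the $z\in\Omega^c$ with $t:=|z-x|\le|z-y|$. For them, $|z-y|\gtrsim D+t$ and $\delta(z)\le t$. By \eqref{rho} they contribute at most
$C\int_{\delta(x)}^\infty(1+t)^n(D+t)^{-n-2s}\,dt/t$. Split this integral at $t=D$ and use $D\le3d$. For \eqref{J}, note that $D\le2|x-y|+2\min\{\delta(x),\delta(y)\}$.
\end{proof}

\subsection{Oscillations and interior estimates}

For $v\in L^1(\Omega,\delta^{-\gamma}dx)$, $\xi\in\pO$ and $r>0$, define
\begin{gather*}
\omega_v(\xi,r):=r^{-n-s}\min_{c\in\R}\int_{\Omega(\xi,r)}|v-c|\Big(\frac r\delta\Big)^\gamma,\qquad
\ow_v(\xi,r):=\sup_{R\ge r}\omega_v(\xi,R),\\
\Theta_v(\xi,r):=\sum_{j\ge0}2^{-js/2}\omega_v(\xi,2^jr)\ls\ow_v(\xi,r).
\end{gather*}
Our main object is the fractional sharp maximal function
\[
v^\sharp(x):=\sup\{\omega_v(\xi,r):\xi\in\pO,\ |x-\xi|<r\},\qquad x\in\R^n .
\]
It is sublinear in $v$. For $r\ge d$ we have $\omega_v(\xi,r)=(d/r)^{n+s-\gamma}\omega_v(\xi,d)$. Inclusion of balls gives
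\begin{equation}\label{move}
\ow_v(\eta,r)\ls\ow_v(\xi,R)\qquad\text{if }|\eta-\xi|\ls R\ls r .
\end{equation}
By Lemma \ref{poinc} and the Cauchy--Schwarz inequality, for all $r>0$,
\begin{equation}\label{om}
\omega_v(\xi,r)\ls r^{-n/2}[v]_{\Omega(\xi,\Lambda r)},\qquad
\omega_v(\xi,r)\ls r^{-n}\int_{\Omega(\xi,\Lambda r)}\delta^\kappa|\nabla v| .
\end{equation}
Tails will be measured by
\[
T_{\xi,r}(w):=r^{-n}\int_\Omega|w(y)|\frac{1+(r/\delta(y))^\gamma}{(1+|y-\xi|/r)^{n+2s-\gamma}}\,dy .
\]

\begin{lemma}\label{tail}
Let $v\in L^1(\Omega,\delta^{-\gamma}dx)$ be extended by $Pv$, and let $\xi\in\pO$ and $0<r\le d$. For some $c\in\R$,
\[
r^{2s}\int_{\R^n}\frac{|v(y)-c|}{(r+|y-\xi|)^{n+2s}}\,dy\ls T_{\xi,r}(v-c)\ls r^s\Theta_v(\xi,r).
\]
\end{lemma}

\begin{proof}
Choose $x_r\in\Omega(\xi,r)$ with $\delta(x_r)\sim r$. Then $r+|z-\xi|\sim|z-x_r|$ on $\Omega^c$. So the exterior part of the integral is at most $C\int_\Omega|v(y)-c|k(x_r,y)\,dy$, and Lemma \ref{kernel} gives the first inequality.

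Let $c_j$ attain the minimum in $\omega_v(\xi,2^jr)$, with the same choice for all $j$ such that $2^jr\ge d$, and put $c:=c_0$. Telescoping the $c_j$, we get
\[
T_{\xi,r}(v-c)\ls\sum_{j\ge0}2^{-j(2s-\gamma)}\sum_{i=0}^j(2^ir)^s\omega_v(\xi,2^ir).
\]
Since $\gamma\le s/2$, the second inequality follows.
\end{proof}

\begin{lemma}\label{interior}
Suppose that $A:=\int_{\R^n}|w|(1+|y|)^{-n-2s}dy<\infty$ and that $(-\Delta)^sw=h$ in $B_1:=B(0,1)$ in the sense of distributions, with $h$ smooth. Then, for all $m\ge0$,
\[
\|w\|_{C^m(B(0,1/2))}\ls A+\|h\|_{C^m(B_1)},\qquad|\Delta w(0)|\ls\kappa A+\|h\|_{C^3(B_1)}.
\]
\end{lemma}

\begin{proof}
After mollifying, we may assume that $w$ is smooth. The Poisson and Green formulas for a ball \cite{Bu16} give $w(x)=\mathcal P_\varrho*w(x)+\mathcal G_\varrho*h(x)$ for $|x|,\varrho<1/2$. Here $\mathcal G_\varrho\ge0$ is supported in $\{|y|\le\varrho\}$,
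\[
\int\mathcal G_\varrho=\frac{\Gamma(\frac n2)\varrho^{2s}}{4^s\Gamma(1+s)\Gamma(\frac n2+s)}\ls1,\qquad
\mathcal P_\varrho(y)=\frac{p_{n,s}\,\varrho^{2s}\one_{\{|y|>\varrho\}}}{(|y|^2-\varrho^2)^s|y|^n},
\]
and $p_{n,s}=\Gamma(\frac n2)\pi^{-n/2-1}\sin\pi s\sim\kappa$. Average in $\varrho$ against a fixed $\psi\in C_c^\infty((1/4,1/2))$ of integral one. The kernel $\mathcal P_\varrho$ becomes
\[
p_{n,s}|y|^{1-n}\int_0^1\psi(t|y|)\,t^{2s}(1-t^2)^{-s}dt .
\]
Each derivative of this function is $O((1+|y|)^{-n-2s})$, uniformly in $s$. This proves the first estimate. By Taylor's formula,
\[
h(0)=-\frac{c_{n,s}}{2n}\Delta w(0)\int_{|y|<1/2}|y|^{2-n-2s}dy+O(\kappa)\big(\|w\|_{C^3(B(0,1/2))}+A\big).
\]
The coefficient of $-\Delta w(0)$ is comparable to $1$, which gives the second estimate.
\end{proof}

For smooth $f$ and $v$ on $\Omega$, define the following functions on $\Omega$, and set them equal to zero outside:
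\begin{align*}
F_f(x)&:=\kappa^{-1}\sum_{i=0}^3\delta(x)^{s+i}\sup_{B(x,\delta(x)/2)}|D^if|,\\
Y_v(x)&:=\delta(x)^\kappa\sup_{B(x,\delta(x)/4)}|\nabla v|+\kappa^{-1}\delta(x)^{1+\kappa}|\Delta v(x)| .
\end{align*}
Thus $|f|\,dx\le F_f\,d\mu$. If $f$ is supported in a boundary ball $B$, then $F_f$ vanishes outside $2B$. Let $\mathcal D_0$ be the set of $f\in C_c^\infty(\Omega)$ of mean zero. For $f\in\mathcal D_0$ and $v=Sf$, Lemma \ref{tail} and Lemma \ref{interior}, rescaled to $B(x,\delta(x)/2)$, yield
\begin{equation}\label{Y}
Y_v(x)\ls\Theta_v(\xi,t)+F_f(x)\qquad\text{if }\ t/2<\delta(x)\le t\le d,\quad\xi\in\pO,\quad|x-\xi|\le2t .
\end{equation}

\section{Uniform H\"older estimates}\label{s3}

In this section we prove a scale invariant form of the H\"older estimate of \cite{AFR23}, with constants independent of $s$. The method is that of De Giorgi and Moser; see \cite{Ka09,DKP16} for its nonlocal versions.

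Put $W_r:=r^{-2s}(r/\delta)^\gamma$. For $w\in H^s(\Omega)$, we write $\mathcal Lw\le h$ in $U$ if $\E(w,\phi)\le\int h\phi$ for all nonnegative $\phi\in H^s(\Omega)$ vanishing outside $U$. By truncation, it suffices to check this for bounded $\phi$. The notation $|\mathcal Lw|\le h$ means $\mathcal L(\pm w)\le h$.

\begin{proposition}\label{holder}
There is $\alpha\in(0,s_0/2]$ with the following property. Let $\xi\in\pO$, $0<r\le R\le d$ and $v\in H^s(\Omega)$, and suppose that $|\mathcal Lv|\le NW_R$ in $\Omega(\xi,2R)$. Then, for every $c\in\R$,
\[
\sup_{\Omega(\xi,R)}|v-c|\ls T_{\xi,R}(v-c)+N,\qquad
\osc_{\Omega(\xi,r)}v\ls\Big(\frac rR\Big)^\alpha\big[R^s\ow_v(\xi,R)+N\big].
\]
\end{proposition}

\begin{proof}
Write $U_r:=\Omega(\xi,r)$ and $T_r:=T_{\xi,r}$. Since \eqref{P1} and \eqref{J} are invariant under dilations, we may normalize one radius to $1$ in each step. By \eqref{J}, for $x\in U_2$ and $0<\theta\le1$,
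\begin{equation}\label{JJ}
\int_{U_2}J(x,y)|x-y|^2dy\ls W_1(x),\qquad
\int_{\Omega\setminus B(x,\theta)}J(x,y)|w(y)|\,dy\ls\frac{W_1(x)}{\theta^{n+2}}T_1(w).
\end{equation}

\emph{Step 1. If $\mathcal Lw\le NW_1$ in $U_2$, then $\sup_{U_1}w\ls T_1(w_+)+N$.}
Let $b:=4n/(2n-s_0)\in(2,2\chi)$. The exponent dual to $b/2$ is $2n/s_0$, and $\|W_1\|_{L^{2n/s_0}(U_2)}\ls1$. Fix $1\le r<r'\le2$ and $\lambda>T_1(w_+)+N$. Put
\begin{gather*}
r_j:=r+2^{-j}(r'-r),\qquad A_j:=2^j/(r'-r),\\
w_j:=(w-\lambda+2^{-j}\lambda)_+,\qquad y_j:=\lambda^{-1}\|w_j\|_{L^b(U_{r_j})}.
\end{gather*}
Take a cutoff $\zeta$ equal to $1$ on $B(\xi,r_{j+1})$ and supported in $B(\xi,(r_j+r_{j+1})/2)$, with $|\nabla\zeta|\ls A_j$. We have the identity
\begin{equation}\label{cacc}
\E(\zeta h,\zeta h)=\E(h,\zeta^2h)+\frac12\iint J(x,y)h(x)h(y)|\zeta(x)-\zeta(y)|^2dx\,dy .
\end{equation}
For $h=w_{j+1}$ we also have $\E(h,\zeta^2h)\le\E(w,\zeta^2h)\le N\int W_1\zeta^2h$. Since $w_j\ge2^{-j-1}\lambda$ where $w_{j+1}>0$, \eqref{P1} and \eqref{JJ} give
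\[
\|\zeta w_{j+1}\|_{L^{2\chi}}^2\ls A_j^{n+2}\int_{U_{r_j}}W_1(w_{j+1}^2+\lambda w_{j+1})\ls A_j^{n+3}\lambda^2y_j^2 .
\]
By the inequalities of H\"older and Chebyshev, $y_{j+1}\ls A_j^Cy_j^{2-b/(2\chi)}$. Hence $y_j\to0$ if $y_0\le c(r'-r)^{C'}$. Therefore
\begin{align*}
\sup_{U_r}w_+&\le C(r'-r)^{-C}\|w_+\|_{L^b(U_{r'})}+T_1(w_+)+N\\
&\le\tfrac12\sup_{U_{r'}}w_++C(r'-r)^{-C}[T_1(w_+)+N].
\end{align*}
In the second line we interpolated $L^b$ between $L^1$ and $L^\infty$. The first line shows that $w_+$ is bounded on $U_{3/2}$. The usual iteration over radii in $[1,3/2]$ now proves the claim, and with it the first assertion of the proposition.

\emph{Step 2. There are $\theta,\tau\in(0,1/2)$ such that, if $v\ge0$ in $\Omega$, $\mathcal L(-v)\le\tau W_r$ in $U_{2\Lambda r}$, and $v\ge1$ on at least half of $U_r$, then $v\ge\tau$ in $U_{\theta r}$.}
Let $r=1$ and $w:=-\log(v+\tau)$. Test with $\zeta^2/(v+\tau)$, where $\zeta$ is a cutoff between $B(\xi,\Lambda)$ and $B(\xi,2\Lambda)$. For $A,A'>0$,
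\[
(A-A')\Big(\frac{\zeta(x)^2}A-\frac{\zeta(y)^2}{A'}\Big)=|\zeta(x)-\zeta(y)|^2-\Big(\zeta(x)\sqrt{A'/A}-\zeta(y)\sqrt{A/A'}\Big)^2 .
\]
The last square is at least $|\log(A/A')|^2$ when $\zeta(x)=\zeta(y)=1$. Thus $[w]^2_{U_\Lambda}\ls\E_\Omega(\zeta,\zeta)+\int W_1\zeta^2\ls1$. As $w_+$ vanishes on half of $U_1$, \eqref{P1} gives $\|w_+\|_{L^2(U_1)}\ls1$.

By convexity, $\E(w,\phi)\le-\E(v,\phi/(v+\tau))$ for bounded $\phi\ge0$. So $\mathcal Lw\le W_1\le W_\theta$ in $U_1$. Since $w\le\log(1/\tau)$ in $\Omega$, Step 1 at scale $\theta$ yields
\[
\sup_{U_\theta}w\le C_\theta+C\theta^s\log(1/\tau).
\]
Fix $\theta$ with $C\theta^{s_0}\le1/2$. Then $v+\tau\ge e^{-C_\theta}\sqrt\tau\ge2\tau$ in $U_\theta$, provided $\tau$ is small.

\emph{Step 3. Decay of the oscillation.}
By Step 1 and Lemma \ref{tail}, we may assume that $R=1$ and $\sup_{U_1}|v|+T_1(v)+N\le1$. Let $\lambda:=1-\tau/2$ and $r_j:=\vartheta^j$, where $\vartheta$ is small and $\vartheta^{s_0}\le1/4$. We construct nested intervals $I_j$ of length $2\lambda^j$ such that $v\in I_j$ a.e.\ on $U_{r_j}$, starting from $I_0=[-1,1]$.

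Given $I_j$, choose an endpoint $e$ and a sign such that $\tilde v:=\pm\lambda^{-j}(v-e)$ has values in $[0,2]$ on $U_{r_j}$ and is at least $1$ on half of $U_r$, where $r:=\vartheta^{1/2}r_j$. We have $|\tilde v|\le2^{i+1}$ on $U_{r_{j-i}}$ and $|\tilde v|\le2^j(|v|+1)$ in $\Omega$. Hence
\[
T_{r_j}(\tilde v)\ls1+\sum_{i=1}^j2^i\vartheta^{(i-1)s}+2^j\vartheta^{js}\ls1,
\]
with a constant independent of $\vartheta$. Also $2^jW_1\le W_{r_j}$, and $\tilde v_-=0$ on $U_{r_j}$. So \eqref{JJ} gives
\[
\mathcal L(-\tilde v_+)\le CW_{r_j}\le C\vartheta^{s_0/2}W_r\qquad\text{in }U_{r_j/2}.
\]
For small $\vartheta$, Step 2 applies to $\tilde v_+$ and shows that $\tilde v\in[\tau,2]$ on $U_{r_{j+1}}$. This defines $I_{j+1}$. The second assertion follows with $\alpha:=\min\{s_0/2,\log\lambda/\log\vartheta\}$.
\end{proof}

\begin{lemma}\label{dual}
Let $\xi,\eta\in\pO$ and $0<R\le r\le d$. If $f\in L^2(\Omega)$ has mean zero and vanishes outside $\Omega(\xi,R)$, then
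\[
\ow_{Sf}(\eta,r)\ls(R/r)^\alpha r^{s-n}\|f\|_{L^1(\Omega)}.
\]
\end{lemma}

\begin{proof}
By duality, $r^{n-s}\omega_{Sf}(\eta,r)$ is the supremum of $\int\phi\,Sf$ over all $\phi$ of mean zero with $|\phi|\le W_r\one_{\Omega(\eta,r)}$. Let $w:=S\phi$. Since $\|\phi\|_{L^2}\ls r^{n/2-2s}$, \eqref{P1} gives $\E(w,w)\ls r^{n-2s}$. Thus $r^s\ow_w(\xi,r)\ls1$ by \eqref{om}. Proposition \ref{holder} now shows that
\[
\int\phi\,Sf=\int fw\le\|f\|_{L^1}\osc_{\Omega(\xi,R)}w\ls(R/r)^\alpha\|f\|_{L^1}.
\]
The resulting bound for $\omega_{Sf}(\eta,r)$ decreases in $r$, and $\omega_{Sf}(\eta,\cdot)$ decreases beyond $d$. So the bound holds for $\ow_{Sf}$.
\end{proof}

The case $R=r=d$ shows that $S$ extends by continuity to all $f\in L^1(\Omega)$ of mean zero, with
\begin{equation}\label{L1}
\int_\Omega|Sf|\,\delta^{-\gamma}\ls\|f\|_{L^1(\Omega)}.
\end{equation}

\section{Rellich inequality and $L^2$ estimates}\label{s4}

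In this section we estimate $v^\sharp$ one layer at a time. Let $\mathbb D:=\{2^{-j}d:j\ge0\}$. For $t\in\mathbb D$, put
\[
\Sigma_t:=\{x\in\R^n:t/2<\delta(x)\le t\},\qquad\|h\|_{(t)}:=\Big(\frac1t\int_{\Sigma_t}|h|^2\Big)^{1/2}.
\]
Sums over $t$ and $r$ below run over $\mathbb D$. We have $\|h\|^2_{L^2(\mu)}\sim\kappa\sum_tt^\kappa\|h\|_{(t)}^2$. For a nonnegative sequence $y=(y_t)$, set
\[
\mathcal Ay(r):=\sum_{t\le r}\frac tr\,y_t+\kappa\sum_{t>r}y_t .
\]
Since $\kappa\sum_{j\ge0}2^{-j\kappa/2}\ls1$, Young's convolution inequality gives
\begin{equation}\label{hardy}
\sum_rr^\kappa[\mathcal Ay(r)]^2\ls\sum_tt^\kappa y_t^2 .
\end{equation}

\subsection{A nonlocal Rellich inequality}

Fix $R_1\le d$ so small that each boundary ball $B$ of radius $R\le R_1$ admits coordinates in which $\Omega\cap4B=\{x_n>\varphi(x')\}\cap4B$ and $\delta(x)\sim|x_n-\varphi(x')|$ on $4B$. Here $\varphi$ has Lipschitz constant at most $L=L(\Omega)$. Choose $\zeta\in C_c^\infty(3B)$ with $0\le\zeta\le1$, $\zeta=1$ on $2B$ and $|\nabla\zeta|\le2/R$. Define
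\[
\Phi_t(x):=x+C_1t\,\zeta(x)e_n,\qquad C_1:=(1+L)\Lambda,\qquad 0<t\le c_1R,\qquad c_1:=\frac1{4C_1}.
\]

\begin{lemma}\label{rellich}
Let $B$ and $t$ be as above, and let $w\in\mathcal V$. Then $w\circ\Phi_t\in\mathcal V$ and
\[
\int_{\pO\cap B}\omega_w(\eta,t)^2\,d\mathcal H^{n-1}(\eta)\ls\frac1R\E_\Omega(w,w)+\frac1t\big|\E_\Omega(w,w\circ\Phi_t-w)\big| .
\]
\end{lemma}

\begin{proof}
The map $\Phi_t$ is a diffeomorphism of $\R^n$ which is the identity outside $3B$. It satisfies $|D\Phi_t-I|\le2C_1t/R\le1/2$ and $\Omega_t:=\Phi_t(\Omega)\subset\Omega$. Put $\Xi:=\Omega\setminus\Omega_t$. The sets $\mathcal Q_{\Omega_t}$ and $\Xi\times\Xi$ are disjoint subsets of $\mathcal Q_\Omega$. By convexity and a change of variables,
\begin{align*}
\E_\Omega(w,w)+2\E_\Omega(w,w\circ\Phi_t-w)&\le\E_\Omega(w\circ\Phi_t,w\circ\Phi_t)\le(1+Ct/R)\E_{\Omega_t}(w,w)\\
&\le(1+Ct/R)\E_\Omega(w,w)-c[w]_\Xi^2 .
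\end{align*}
If $\eta\in\pO\cap B$ and $x\in\Omega(\eta,\Lambda t)$, then $x-C_1te_n\in2B\setminus\Omega$, and so $x\in\Xi$. By \eqref{om} and Fubini's theorem,
\[
\int_{\pO\cap B}\omega_w(\eta,t)^2\,d\mathcal H^{n-1}\ls t^{-n}\int_{\pO\cap B}[w]^2_{\Omega(\eta,\Lambda t)}\,d\mathcal H^{n-1}\ls t^{-1}[w]_\Xi^2 .
\]
The two displays prove the lemma.
\end{proof}

\subsection{From layers to the maximal function}

Let $\mathcal K(x):=x/|x|^n$. We use the theorem of Coifman, McIntosh and Meyer \cite{CMM} in the following form (see also \cite{Ve84}). If $\Pi$ is a Lipschitz graph in $\R^n$, then
\[
\mathcal R\psi(\xi):=\sup_{\varrho>0}\Big|\int_{\Pi\setminus B(\xi,\varrho)}\mathcal K(\xi-\eta)\psi(\eta)\,d\mathcal H^{n-1}(\eta)\Big|
\]
is bounded on $L^2(\Pi)$, with norm depending only on $n$ and the Lipschitz constant. Put $M_1h(x):=\sup_{\varrho>0}\varrho^{1-n}\int_{B(x,\varrho)}|h|$.

\begin{lemma}\label{cmm}
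Let $r,t\in\mathbb D$, and let $h\in L^2(\R^n)$ vanish outside $\Sigma_t$. Then
\[
\|M(\mathcal K*h)\|_{(r)}+\|M_1h\|_{(r)}\ls t\|h\|_{(t)}.
\]
\end{lemma}

\begin{proof}
The layer $\Sigma_t$ is covered by boundedly many sets of the form $\bigcup_{|\tau|\le Ct}(\Pi+\tau e_n)$, where $\Pi$ is a Lipschitz graph in suitable coordinates. By the inequalities of Minkowski and Cauchy--Schwarz in $\tau$, it suffices to prove
\[
\|Z\|_{(r)}\ls\|\psi\|_{L^2(\Pi)},\qquad Z:=M(\mathcal K*\nu)+M_1\nu,\qquad\nu:=\psi\,\mathcal H^{n-1}|_\Pi .
\]
Let $M_\Pi$ be the maximal operator on $\Pi$ and $\psi^\natural:=\mathcal R\psi+M_\Pi\psi$. We claim that
\[
Z(x)\le C\psi^\natural(\xi)\qquad\text{if }e(x):=\operatorname{dist}(x,\Pi)>0\text{ and }\xi\in\Pi\cap B(x,2e(x)).
\]
This is clear for $M_1\nu$. Given $\varrho>0$, split $\nu$ at the ball $B(\xi,4(\varrho+e(x)))$. By the smoothness of $\mathcal K$, the potential of the outer part is at most $C\psi^\natural(\xi)$ on $B(x,\varrho)$. For $\eta\in\Pi$, the mean of $|\cdot-\eta|^{1-n}$ on $B(x,\varrho)$ is at most $C(\varrho+e(x))^{1-n}$. So the inner part contributes at most $CM_\Pi\psi(\xi)$, and the claim holds.

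The measure $r^{-1}\one_{\Sigma_r}dx$ gives mass at most $C\varrho^{n-1}$ to each ball of radius $\varrho$. Vitali's lemma, applied to the balls $B(x,2e(x))$, therefore yields
\[
r^{-1}|\Sigma_r\cap\{Z>C\lambda\}|\ls\mathcal H^{n-1}(\Pi\cap\{\psi^\natural>\lambda\}).
\]
Integrate against $\lambda\,d\lambda$ and use $\|\psi^\natural\|_{L^2(\Pi)}\ls\|\psi\|_{L^2(\Pi)}$.
\end{proof}

\begin{lemma}\label{max}
Let $v\in C^2(\Omega)\cap L^1(\Omega,\delta^{-\gamma}dx)$ and $r\in\mathbb D$.
\begin{itemize}
\item[\rm(i)] With $y_t:=\|Y_v\|_{(t)}$, we have $\|v^\sharp\|_{(r)}\ls\mathcal Ay(r)$. Hence $\|v^\sharp\|_{L^2(\mu)}\ls\|Y_v\|_{L^2(\mu)}$.
\item[\rm(ii)] If $B=B(\xi,R)$ is a boundary ball and $r\le2R$, then
\[
\|v^\sharp\one_B\|_{(r)}\ls R^{\frac{n-1}2}\ow_v(\xi,R)+\Big(1+\kappa\log\frac{4R}r\Big)\sup_t\|Y_v\one_{4\Lambda B}\|_{(t)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
In (i), let $\psi\equiv1$ and $Y:=Y_v$. In (ii), let $\psi$ be a cutoff between $3\Lambda B$ and $4\Lambda B$ with $|\nabla\psi|\ls1/R$, and let $Y:=Y_v\one_{4\Lambda B}$. In this case the balls of radius greater than $R$ contribute at most $C\ow_v(\xi,R)$ to $v^\sharp$ on $B$, by \eqref{move}, and we leave them out of the supremum.

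The field
\[
V:=\psi\min\{1,(2\delta/r-1)_+\}\,\delta^\kappa\nabla v\,\one_\Omega
\]
is Lipschitz and compactly supported in $\Omega$. A boundary ball which meets $\Sigma_r$ has radius greater than $r/2$. So \eqref{om} gives, on $\Sigma_r$ in (i) and on $\Sigma_r\cap B$ in (ii),
\[
v^\sharp\ls MV+\frac1r\sum_{t\le r}M_1(Y\one_{\Sigma_t}).
\]
Because $\operatorname{curl}\nabla v=0$ and $\delta^\kappa|\Delta v|\le\kappa Y_v/\delta$,
\[
|\operatorname{div}V|+|\operatorname{curl}V|\ls\Big(\frac{\one_{\Sigma_r}}r+\frac\kappa\delta+|\nabla\psi|\Big)Y\one_{\{\delta>r/2\}}.
\]
The identity $\Delta V_i=\partial_i\operatorname{div}V+\sum_j\partial_j(\partial_jV_i-\partial_iV_j)$ expresses $V$ through convolutions of $\mathcal K$ with $\operatorname{div}V$ and $\operatorname{curl}V$. Apply Lemma \ref{cmm} to each layer. This gives
\[
\|MV\|_{(r)}\ls\|Y\|_{(r)}+\sum_{t\ge r}\big(\kappa+t\|\nabla\psi\|_{L^\infty}\big)\|Y\|_{(t)},
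\]
while the terms with $M_1$ contribute at most $C\sum_{t\le r}(t/r)\|Y\|_{(t)}$. Now (i) follows from \eqref{hardy}. For (ii), note that $\|Y\|_{(t)}=0$ when $t\ge8\Lambda R$.
\end{proof}

\subsection{Local and global estimates}

Set $\Lambda_1:=280\Lambda$, $R_0:=R_1/(4\Lambda_1)$ and
\[
p_1:=2+\frac{\kappa}{s-\alpha/2},\qquad\text{so that}\qquad1+\frac1s<p_1\le2+\frac2{s_0}.
\]

\begin{proposition}\label{local}
Let $B=B(\xi,R)$ be a boundary ball with $R\le R_0$. If $f\in\mathcal D_0$ vanishes on $\Lambda_1B$ and $v=Sf$, then
\[
\int_B(v^\sharp)^{p_1}d\mu\ls R^{n-s}\,\ow_v(\xi,R)^{p_1}.
\]
\end{proposition}

\begin{proof}
Normalize $\ow_v(\xi,R)=1$, and let $B':=20\Lambda B$. We first prove that
\begin{equation}\label{level}
\int_{\pO\cap B'}\omega_v(\eta,t)^2\,d\mathcal H^{n-1}(\eta)\ls R^{n-1}\qquad\text{for all }t>0 .
\end{equation}
By \eqref{move}, only $t\le c_1R$ needs proof. Subtract a constant from $v$. By Lemma \ref{tail} and Proposition \ref{holder}, we may assume that
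\[
\int_{\R^n}\frac{|v(y)|\,dy}{(R+|y-\xi|)^{n+2s}}\ls R^{-s},\qquad|v|\ls R^s\ \text{ on }\Omega\cap7B'.
\]
Since $v=Pv$ outside $\Omega$, \eqref{rho} shows that $|v|\ls R^s$ on all of $6B'$.

Let $\psi$ be a smooth cutoff between $4B'$ and $5B'$, and put $w:=\psi v\in\mathcal V$. We have $\E_\Omega(v,\psi^2v)=0$, so the analogue of \eqref{cacc} for $\E_\Omega$ gives $\E_\Omega(w,w)\ls R^n$. Let $\Phi_t$ be the map attached to $B'$. The function $\phi:=w\circ\Phi_t-w$ vanishes outside $3B'$, and $\E_\Omega(v,\phi)=0$. Hence
\[
\E_\Omega(w,\phi)=-\E_\Omega((1-\psi)v,\phi)=\int_{3B'}b_0\phi+\int_{\Omega\cap3B'}b_1\phi .
\]
Here $b_0(x)$ and $b_1(x)$ are the integrals of $c_{n,s}K(x,\cdot)(1-\psi)v$ over $\Omega$ and $\Omega^c$, respectively. They satisfy $|b_i|+R|\nabla b_i|\ls R^{-s}$ on $3B'$. Change variables in the terms containing $w\circ\Phi_t$, and use $|w|\ls R^s$ and $|\Omega\setminus\Phi_t(\Omega)|\ls tR^{n-1}$. We obtain $|\E_\Omega(w,\phi)|\ls tR^{n-1}$. Lemma \ref{rellich} now proves \eqref{level}.

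By Minkowski's inequality, \eqref{level} also holds for $\Theta_v$. Average \eqref{Y} over the boundary points in $B(x,2t)$. Since $F_f=0$ on $4\Lambda B$, this gives $\|Y_v\one_{4\Lambda B}\|^2_{(t)}\ls R^{n-1}$. By Lemma \ref{max}(ii),
\[
\|v^\sharp\one_B\|^2_{(r)}\ls R^{n-1}\big(1+\kappa\log(4R/r)\big)^2,\qquad r\le2R .
\]
On the other hand, Proposition \ref{holder} gives $\omega_v(\eta,\varrho)\ls(R/\varrho)^{s-\alpha}$ for $\eta\in\pO\cap2B$ and $\varrho\le R$. Together with \eqref{move}, this shows that
\begin{equation}\label{point}
v^\sharp\ls(R/\delta)^{s-\alpha}\qquad\text{on }B .
\end{equation}
Finally, $(s-\alpha)(p_1-2)\le\kappa(1-\alpha/2)$. Therefore
\begin{align*}
\int_B(v^\sharp)^{p_1}d\mu&\ls\kappa\sum_{r\le2R}r^\kappa\Big(\frac Rr\Big)^{(s-\alpha)(p_1-2)}\|v^\sharp\one_B\|_{(r)}^2\\
&\ls R^{n-s}\,\kappa\sum_{j\ge0}2^{-j\kappa\alpha/2}(1+\kappa j)^2\ls R^{n-s}.\qedhere
\end{align*}
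\end{proof}

\begin{proposition}\label{global}
If $f\in\mathcal D_0$ and $v=Sf$, then $\E(v,v)^{1/2}+\|v^\sharp\|_{L^2(\mu)}\ls\|F_f\|_{L^2(\mu)}$.
\end{proposition}

\begin{proof}
Normalize $\|F_f\|_{L^2(\mu)}=1$. Then $\E(v,v)=\int fv\le\|v\|_{L^2(\Omega,\mu)}$, so $\E(v,v)\ls1$ by \eqref{P1}. Put
\[
X(t):=\|\omega_v(\cdot,t)\|_{L^2(\pO)},\qquad\mathbf X^2:=\kappa\sum_tt^\kappa X(t)^2,\qquad y_t:=\|Y_v\|_{(t)}.
\]
By \eqref{om}, $X(t)\ls1$ for $t>c_1R_1$. Since $f$ vanishes near $\pO$, \eqref{level} shows that $X$ is bounded, and so $\mathbf X<\infty$. From \eqref{Y} we get $y_t\ls\sum_{j\ge0}2^{-js/2}X(2^jt)+\|F_f\|_{(t)}$. Hence
\begin{equation}\label{YX}
\|Y_v\|_{L^2(\mu)}\ls\mathbf X+1 .
\end{equation}

Cover $\pO$ by finitely many boundary balls $B$ of radius $R_1$. In each of them apply Lemma \ref{rellich} to $v$, multiply by $\kappa t^\kappa$, and sum. Since $\E_\Omega(v,\phi)=\int_\Omega f\phi$, we find
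\begin{equation}\label{XZ}
\mathbf X^2\ls1+\sum_B\int F_fZ_B\,d\mu,\qquad Z_B:=\one_{\Omega\cap3B}\,\kappa\sum_{t\le c_1R_1}t^{-s}|v\circ\Phi_t-v| .
\end{equation}
By the fundamental theorem of calculus,
\[
Z_B(x)\ls\kappa\int_0^{R_1}\tau^{-s}|\nabla v(x+\tau e_n)|\,d\tau .
\]
The part $\tau<\delta(x)/4$ is at most $Y_v(x)$. For larger $\tau$ we have $\delta(x+\tau e_n)\sim\tau$. Thus
\[
Z_B(x)\ls Y_v(x)+\kappa\sum_{t\ge c\delta(x)}\frac1t\int_0^{R_1}(Y_v\one_{\Sigma_t})(x+\tau e_n)\,d\tau .
\]
Every vertical line meets $\Sigma_t\cap4B$ in a set of length at most $Ct$. The Cauchy--Schwarz inequality on these lines gives $\|Z_B\|_{(r)}\ls y_r+\kappa\sum_{t\ge cr}y_t\ls\mathcal Ay(r)$. By \eqref{hardy}, $\|Z_B\|_{L^2(\mu)}\ls\|Y_v\|_{L^2(\mu)}$.

Now \eqref{YX} and \eqref{XZ} imply $\mathbf X^2\ls1+\mathbf X$. So $\|Y_v\|_{L^2(\mu)}\ls1$, and Lemma \ref{max}(i) completes the proof.
\end{proof}

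\section{$L^p$ and weak type estimates}\label{s5}

In this section we extend Proposition \ref{global} above and below $p=2$. We use the maximal operator
\[
\mathcal Mh(x):=\sup\Big\{r^{s-n}\int_{B(\xi,r)}|h|\,d\mu:\xi\in\pO,\ |x-\xi|<r\Big\}.
\]
By \eqref{mu} and Vitali's lemma, it is of weak type $(1,1)$ and bounded on $L^p(\mu)$ for $p>1$, uniformly in $s$.

Fix a smooth Whitney partition of unity $\{\theta_i\}$ of $\Omega$ with bounded overlap. Here $\theta_i\ge0$ is supported in $B(x_i,\delta(x_i)/4)$ and $|D^j\theta_i|\ls\delta(x_i)^{-j}$ for $j\le3$. For each boundary ball $B$ of radius $R\le d$, there is $\beta_B\in C_c^\infty(\Omega\cap B)$ with
\begin{equation}\label{bump}
\beta_B\ge0,\qquad\int\beta_B=1,\qquad F_{\beta_B}\ls R^{s-n}\one_{2B}.
\end{equation}
Indeed, add up $\kappa\delta(x_i)^{-s}\theta_i$ over a sufficiently large finite set of $i$ with $\operatorname{supp}\theta_i\subset B$. By \eqref{mu} the integral of the sum is comparable to $R^{n-s}$, and we normalize.

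\begin{lemma}\label{split}
Let $f\in\mathcal D_0$ and $v=Sf$. Let $B=B(\xi,R)$ be a boundary ball with $R\le R_0$, and put $E_B:=(R^{s-n}\int_{4\Lambda_1B}F_f^2\,d\mu)^{1/2}$. Then $v=v_1+v_2$, where
\[
\int(v_1^\sharp)^2d\mu\ls R^{n-s}E_B^2,\qquad\int_B(v_2^\sharp)^{p_1}d\mu\ls R^{n-s}\big[\ow_v(\xi,R)+E_B\big]^{p_1}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth cutoff between $\Lambda_1B$ and $2\Lambda_1B$, and choose $\xi'\in\pO$ with $|\xi'-\xi|=3\Lambda_1R$. Put
\[
f_1:=\psi f-\Big(\int\psi f\Big)\beta_{B(\xi',R)},\qquad v_1:=Sf_1,\qquad v_2:=S(f-f_1).
\]
Then $\|F_{f_1}\|^2_{L^2(\mu)}\ls R^{n-s}E_B^2$, and Proposition \ref{global} gives the first bound. It implies $\ow_{v_1}(\xi,R)\le\inf_Bv_1^\sharp\ls E_B$. As $f-f_1$ vanishes on $\Lambda_1B$, Proposition \ref{local} gives the second bound.
\end{proof}

\begin{proposition}\label{upper}
There is $\varepsilon=\varepsilon(n,s_0,\Omega)\in(0,1/2]$ such that, with $p_2:=p_1+2\varepsilon$,
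\[
\|(Sf)^\sharp\|_{L^{p_2}(\mu)}\ls\|F_f\|_{L^{p_2}(\mu)}\qquad\text{for all }f\in\mathcal D_0 .
\]
\end{proposition}

\begin{proof}
Write $v=Sf$ and $F=F_f$. By \eqref{om} and Proposition \ref{global}, $\omega_v(\xi,r)\le\lambda_0:=C\|F\|_{L^2(\mu)}$ for $r\ge R_0/10$. Let $\lambda>\lambda_0$ and $O_\lambda:=\{v^\sharp>\lambda\}$. Whenever $\{r:\omega_v(\xi,r)>\lambda\}$ is nonempty, choose in it a radius $r_\xi$ greater than half its supremum. The balls $B(\xi,2r_\xi)$ cover $O_\lambda$. By Vitali's lemma, $O_\lambda$ is covered by balls $B_j=B(\xi_j,10r_j)$ such that
\[
10r_j\le R_0,\qquad\ow_v(\xi_j,10r_j)\le\lambda,\qquad\text{the }\tfrac1{10}B_j\text{ are disjoint subsets of }O_\lambda .
\]
For every $A\ge e$ we have, with a constant independent of $A$,
\[
\int_{B_j}\min\{v^\sharp,A\lambda\}^{p_1}d\mu\ls r_j^{n-s}\big(\lambda^{p_1}+A^{p_1}\lambda^{p_1-2}E_{B_j}^2\big).
\]
This is trivial if $E_{B_j}>\lambda$. Otherwise it follows from Lemma \ref{split}, because the integrand is at most $C(v_2^\sharp)^{p_1}+C(A\lambda)^{p_1-2}(v_1^\sharp)^2$. Since $E_{B_j}^2\ls\mathcal M(F^2)$ on $B_j$, summing over $j$ gives
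\[
\int_{O_\lambda}\min\{v^\sharp,A\lambda\}^{p_1}d\mu\le C\lambda^{p_1}\mu(O_\lambda)+CA^{p_1}\lambda^{p_1-2}\int_{O_\lambda}\mathcal M(F^2)\,d\mu .
\]

Set $2\varepsilon:=1/\log A$ and $h:=\min\{v^\sharp,N\}$, with $N>\lambda_0$. Multiply by $\lambda^{2\varepsilon-1}$ and integrate over $(\lambda_0,N)$. On the left, keep only the points where $h>A\lambda_0$ and the values $\lambda\in(h/A,h)$. We obtain
\[
(1-e^{-1})\log A\int_{\{h>A\lambda_0\}}h^{p_2}d\mu\le C\int h^{p_2}d\mu+C_A\int h^{p_2-2}\mathcal M(F^2)\,d\mu,
\]
where $C$ is independent of $A$. Fix $A$ with $(1-e^{-1})\log A\ge2C$. Absorbing the first term and using Young's inequality, we get
\[
\int h^{p_2}d\mu\ls\lambda_0^{p_2}+\int\mathcal M(F^2)^{p_2/2}d\mu\ls\int F^{p_2}d\mu,
\]
since $p_2/2\ge1+\varepsilon$. Let $N\to\infty$.
\end{proof}

\begin{proposition}\label{weak}
For $f\in\mathcal D_0$ and $\lambda>0$, we have $\mu(\{(Sf)^\sharp>\lambda\})\ls\lambda^{-1}\|f\|_{L^1(\Omega)}$.
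\end{proposition}

\begin{proof}
As $\mu(\R^n)\ls1$, we may assume that $\|f\|_{L^1}\le\lambda d^{n-s}$. Call a boundary ball $B(\xi,r)$ \emph{heavy} if $\int_{B(\xi,r)}|f|>\lambda r^{n-s}$. Heavy balls have radius less than $d$.

Let $f_i:=\theta_if$ and $m_i:=\|f_i\|_{L^1}$; only finitely many of these are nonzero. Let $\xi_i\in\pO$ be nearest to $x_i$, and put $r_i:=2\delta(x_i)\le d$. Let $B_i=B(\xi_i,R_i)$ be the largest heavy ball among the $B(\xi_i,2^jr_i)$, $j\ge0$. If there is none, let $R_i:=r_i$. In both cases $8B_i$ is not heavy. Decompose
\[
f=f_0+\sum_ih_i,\qquad f_0:=\sum_i\Big(\int f_i\Big)\beta_{B_i},\qquad h_i:=f_i-\Big(\int f_i\Big)\beta_{B_i}.
\]
The functions $f_0$ and $h_i$ belong to $\mathcal D_0$.

If $R_{i'}\le R_i$ and $2B_{i'}$ meets $2B_i$, then $B_{i'}\subset8B_i$. Expanding the square and using \eqref{bump} and \eqref{mu}, we get
\[
\int F_{f_0}^2\,d\mu\ls\sum_im_iR_i^{s-n}\int_{8B_i}|f|\ls\lambda\|f\|_{L^1}.
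\]
So Proposition \ref{global} and Chebyshev's inequality handle $f_0$. Let $O$ be the union of the $4B_i$ for which $B_i$ is heavy. Vitali's lemma gives $\mu(O)\ls\lambda^{-1}\|f\|_{L^1}$. It remains to show that
\begin{equation}\label{atom}
\int_{\R^n\setminus O}(Sh_i)^\sharp\,d\mu\ls m_i .
\end{equation}

For $\varrho=2^jR_i\le2d$ with $j\ge2$, let $Z_\varrho:=\{\varrho\le|x-\xi_i|<2\varrho\}$. If $B_i$ is not heavy, include also $\varrho=R_i=r_i$, with $Z_\varrho:=4B_i$. These sets cover $\operatorname{supp}\mu\setminus O$. Fix a small $c>0$. Lemma \ref{dual} and \eqref{move} give, for all $\eta\in\pO$,
\[
\ow_{Sh_i}(\eta,c\varrho)\ls N_\varrho:=(R_i/\varrho)^\alpha\varrho^{s-n}m_i .
\]
In particular, $(Sh_i)^\sharp\ls N_\varrho$ where $\delta\ge c\varrho$.

The rest of $Z_\varrho$ is covered by boundedly many boundary balls $B$ of radius $2c\varrho\le R_0$ which meet $Z_\varrho$. For small $c$ we have $F_{h_i}\ls N_\varrho$ on $4\Lambda_1B$. Indeed, if $j\ge2$, then $4\Lambda_1B$ misses $2B_i$. If $\varrho=r_i$, then $F_{f_i}=0$ on $4\Lambda_1B$, because $\delta\gtrsim r_i$ on the support of $f_i$, and \eqref{bump} applies. Lemma \ref{split} and H\"older's inequality now yield
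\[
\int_{Z_\varrho}(Sh_i)^\sharp\,d\mu\ls\varrho^{n-s}N_\varrho=(R_i/\varrho)^\alpha m_i .
\]
Summing over $\varrho$ proves \eqref{atom}.
\end{proof}

\section{Proofs of the main results}\label{s6}

\subsection{Solvability}

We need two more facts. First, for every continuous $h$ on $\Omega$ and $1\le p<\infty$,
\begin{equation}\label{lower}
\|h\|_{L^p(\Omega,\mu)}\ls\|h^*\|_{L^p(\sigma_s)}.
\end{equation}
Indeed, by the exterior cone condition, the set of $z\in\Omega^c$ with $x\in\Gamma(z)$ and $\delta(z)\ge c\delta(x)$ has measure at least $c\delta(x)^n$. Average $|h(x)|^p\le h^*(z)^p$ over this set and apply Fubini's theorem. The second fact is the following lemma.

\begin{lemma}\label{W21}
Let $\ell(x,y):=\log\big(1+|x-y|/\min\{\delta(x),\delta(y)\}\big)$. For $u\in C^1(\Omega)$,
\[
\iint_{\Omega\times\Omega}J(x,y)|u(x)-u(y)|\,\ell(x,y)\,dx\,dy\ls\int_\Omega\delta^{1-2s}|\nabla u| .
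\]
\end{lemma}

\begin{proof}
If $|x-y|\le\frac14\max\{\delta(x),\delta(y)\}$, then $J\ell\ls\kappa K|x-y|/\delta(x)$, and $\delta\sim\delta(x)$ on the segment $[x,y]$. Integrating $\nabla u$ along this segment gives the bound for such pairs.

The other pairs with $|x-y|\sim R$ lie in sets $\Omega(\xi,CR)\times\Omega(\xi,CR)$, where $\xi$ runs over a maximal $R$-separated subset of $\pO$. By Lemma \ref{kernel}, they satisfy
\[
J\ell\ls R^{-n-2s}\big[(R/\delta(x))^\gamma+(R/\delta(y))^\gamma\big].
\]
By \eqref{P2}, their contribution is at most $CR^{\gamma-2s}\int_{\Omega\cap\{\delta\le CR\}}\delta^{1-\gamma}|\nabla u|$. Sum over dyadic $R$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
\emph{Existence.} Let $q\in L^1(\sigma_s)$ have mean zero and $g=a_sq$. For $x\in\Omega$, put
\[
f(x):=\int_{\Omega^c}K(x,z)\frac{g(z)}{\rho(z)}\,dz,\qquad
\tilde F(x):=\frac{\delta(x)^s}\kappa\int_{\Omega^c}K(x,z)\frac{|g(z)|}{\rho(z)}\,dz,
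\]
and let $\tilde F=0$ elsewhere. Then $f$ is smooth, $\int f=0$, and $\|f\|_{L^1}\le\|\tilde F\|_{L^1(\mu)}=\|q\|_{L^1(\sigma_s)}$. By \eqref{rho}, $a_s(z)/\rho(z)\ls\kappa|z-x|^s$, so $\|\tilde F\|_{L^\infty}\ls\|q\|_{L^\infty}$. Interpolation and differentiation under the integral give, for $1\le p\le\infty$ and each fixed $i\ge0$,
\begin{equation}\label{data}
\|\tilde F\|_{L^p(\mu)}\ls\|q\|_{L^p(\sigma_s)},\qquad
\delta(x)^{s+i}\sup_{B(x,\delta(x)/2)}|D^if|\ls\kappa\inf_{B(x,\delta(x)/2)}\tilde F .
\end{equation}
Let $v:=Sf$, defined by \eqref{L1} and extended by $Pv$, and set
\[
u:=v+\frac g{c_{n,s}\rho}\one_{\Omega^c}.
\]
By \eqref{L1}, Lemma \ref{tail} and \eqref{rho}, both terms are integrable against $(1+|x|)^{-n-2s}$. Their fractional Laplacians in $\Omega$ are $f$ and $-f$. Thus $u$ is $s$-harmonic in $\Omega$, and it is smooth there by Lemma \ref{interior}. Also $\mathcal N_su=c_{n,s}\rho\,(u-Pv)=g$. So $u$ is a solution.

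Let $\psi_j$ be the sum of the $\theta_i$ with $\delta(x_i)>1/j$, and let $B$ be a boundary ball of radius $d$. The functions $f^j:=\psi_jf-(\int\psi_jf)\beta_B$ belong to $\mathcal D_0$. They converge to $f$ pointwise and in $L^1$, and $F_{f^j}\ls\tilde F+\|f\|_{L^1}$. If $q\in L^2(\sigma_s)$, then the $Sf^j$ are bounded in $H^s(\Omega)$ by Proposition \ref{global}. In the limit, $\E(v,w)=\int_\Omega fw=\int_{\Omega^c}g\,Pw$ for all $w\in H^s(\Omega)$. By \cite[Lemma 2.5(iii)]{MY}, this identity and the formula for $u$ on $\Omega^c$ say that $u$ is the weak solution.

\emph{Maximal estimates.} By \eqref{L1}, $v^\sharp\le\liminf_j(Sf^j)^\sharp$. Propositions \ref{upper} and \ref{weak} and Fatou's lemma show that the sublinear map $q\mapsto v^\sharp$ is of weak type $(1,1)$ and of strong type $(p_2,p_2)$ from $\sigma_s$ to $\mu$. We define this map for all $q$ by first subtracting the mean. Marcinkiewicz interpolation gives
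\[
\|v^\sharp\|_{L^p(\mu)}\ls\|q\|_{L^p(\sigma_s)},\qquad1<p\le1+1/s+\varepsilon .
\]
The constant is independent of $s$ because $p\le p_2-\varepsilon$.

Let $x\in\Gamma(z)$, and let $\xi\in\pO$ be nearest to $x$. Then $z\in B(\xi,4\delta(x))$. Lemmas \ref{tail} and \ref{interior}, together with \eqref{move} and \eqref{data}, give
\[
\delta(x)^{m-s}|D^mu(x)|\ls\ow_v(\xi,\delta(x))+\kappa\inf_{B(x,\delta(x)/2)}\tilde F\ls v^\sharp(z)+\mathcal M\tilde F(z).
\]
Here we used $\mu(B(x,\delta(x)/2))\sim\kappa\delta(x)^{n-s}$. The cone $\Gamma(z)$ is empty if $\delta(z)>d$, and $\sigma_s\le\mu$ on $\{\delta\le d\}$. This proves \eqref{main} and the bound in Theorem \ref{t2}. Estimate \eqref{weighted} follows from \eqref{lower}.

\emph{Besov estimate.} In this paragraph constants may depend on $s$. Let $t:=s+s/p\in(0,2)$ and $\|q\|_{L^p(\sigma_s)}=1$. By the interior estimates, it suffices to work in a small box $U\subset\Omega$ above a boundary graph. For $0<\tau<\tau_0$, with $\tau_0$ small, put $u_\tau:=u(\cdot+\tau e_n)$ and $E(\tau):=\|u_\tau\|_{W^{2,p}(U)}$. The Poincar\'e inequality on $U$ and the interior bounds for $u$ and $\nabla u$ give $E(\tau)\ls1+\|D^2u\|_{L^p(\Omega\cap\{\delta>c\tau\})}$. So \eqref{weighted}, with $m=2$, implies
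\[
\int_0^{\tau_0}[\tau^{2-t}E(\tau)]^p\,\frac{d\tau}\tau\ls1 .
\]
Write $u=(u-2u_h+u_{2h})+(2u_h-u_{2h})$. This bounds the $K$-functional of $u$ for the couple $(L^p(U),W^{2,p}(U))$, at the parameter $h^2$, by
\[
\int_0^{2h}\tau E(\tau)\,d\tau+h^2[2E(h)+E(2h)].
\]
Hardy's inequality now bounds $u$ in $(L^p(U),W^{2,p}(U))_{t/2,p}=B^t_{p,p}(U)$. This proves \eqref{besov}.

\emph{Uniqueness.} Let $u$ be a solution with $g=0$ and $(\delta^{1-s}|\nabla u|)^*\in L^1(\sigma_s)$. By \eqref{lower}, the integrals in Lemma \ref{W21} are finite. Since $u=Pu$ on $\Omega^c$, the equation reads
\[
\mathrm{P.V.}\int_\Omega J(x,y)[u(x)-u(y)]\,dy=0,\qquad x\in\Omega .
\]
Symmetrizing, we get $\E(u,\phi)=0$ for every Lipschitz $\phi$ with compact support in $\Omega$. Take $\phi=\zeta_jw$, where $w:=\arctan u$ and $\zeta_j:=\min\{1,(j\delta-1)_+\}$. Then
\[
\iint J\,[u(x)-u(y)][w(x)-w(y)]\,\zeta_j(x)\le\frac\pi2\iint J\,|u(x)-u(y)|\,|\zeta_j(x)-\zeta_j(y)| .
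\]
As $|\zeta_j(x)-\zeta_j(y)|\le2\ell(x,y)$, the right side tends to zero by dominated convergence. The integrand on the left is nonnegative. By Fatou's lemma, $u$ is constant in $\Omega$. It has mean zero, so $u=0$ in $\Omega$ and $u=Pu=0$ outside.
\end{proof}

\begin{remark}\label{plane}
If $n=2$, then \eqref{level} gives $\omega_v(\eta,\varrho)\ls(R/\varrho)^{1/2}$ for $\eta\in\pO\cap2B$ and $\varrho\le R$. So the exponent $s-\alpha$ in \eqref{point} may be replaced by $1/2$. Proposition \ref{local} then holds for every $p_1\in(2,4-2s)$, with a constant depending also on $s$ and $p_1$. The rest of the proof is unchanged. Hence, in the plane, the conclusions of Theorem \ref{t1} hold for $1<p<4-2s$, with constants that may depend on $s$. Note that $4-2s>1+1/s$ for $s\in(1/2,1)$.
\end{remark}

\subsection{Counterexamples}

From now on, constants may depend on $s$ unless we say otherwise.

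\begin{proof}[Proof of Theorem \ref{t3}{\rm(i)}]
Suppose that the estimate holds. Fix $\xi\in\pO$, and let $\phi_\tau(x):=\log(\tau+|x-\xi|)$ for $\tau>0$. Then $|\phi_\tau(x)-\phi_\tau(y)|\le\ell(x,y)$ in $\Omega$. By \eqref{red}, Lemma \ref{W21} and \eqref{lower}, every $q\in L^2(\sigma_s)$ of mean zero satisfies
\[
\Big|\int q\,P\phi_\tau\,d\sigma_s\Big|=|\E(u,\phi_\tau)|\le C\|q\|_{L^1(\sigma_s)}.
\]
Thus the oscillation of $P\phi_\tau$ on $\R^n\setminus\overline\Omega$ is bounded independently of $\tau$. But $P\phi_\tau(z)\to\log\tau$ as $z\to\xi$, since $\rho(z)\to\infty$, whereas $P\phi_\tau(z)$ stays bounded as $\tau\to0$ for fixed $z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}{\rm(ii)}]
Write $x=(x_1,x_2,x'')$ and $(x_1,x_2)=r(\sin\theta,\cos\theta)$, with $|\theta|\le\pi$. Choose
\[
\frac12<\lambda<\beta<1-\frac1p,\qquad\frac\pi{2\lambda}<\theta_0<\pi .
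\]
Let $V:=\{r>0,\ |\theta|<\theta_0\}$ and $\Omega:=V\cap B(0,4)$. This domain is star-shaped with respect to a small ball around $e_2$, so it is Lipschitz. For $U=V$ or $U=\Omega$, let $\mathcal T_U$ denote $(-\Delta)^s$ in $U$ and the nonlocal normal derivative of $U$ outside $\overline U$.

The words odd and even refer to the reflection $\bar y:=(-y_1,y_2,y'')$. Put $H:=\{x_1>0\}$ and $K^-(x,y):=K(x,y)-K(x,\bar y)$ for $x,y\in H$. Since $|x-\bar y|^2=|x-y|^2+4x_1y_1$,
\begin{equation}\label{Kminus}
0<K^-\ls K\min\Big\{1,\frac{x_1y_1}{|x-y|^2}\Big\},\qquad y_1K^-\ls x_1K,
\end{equation}
and $K^-\gtrsim x_1y_1$ on bounded sets.

\emph{Step 1. A subsolution in the wedge.}
For functions independent of $x''$, the operator $\mathcal T_V$ reduces to the planar one, so let $n=2$ in this step. Put $w_0:=r^\beta\sin\lambda\theta$. On the face $\theta=\theta_0$, its inward normal derivative is $-\lambda r^{\beta-1}\cos\lambda\theta_0>0$.

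Let $z\in H\setminus\overline V$, with $|z|=1$, be at a small distance $e$ from this face. In a disc of fixed radius around $z$, the set $V$ is a half-plane, and the tangential linear term of $w_0$ cancels by symmetry. Taylor's formula therefore gives, uniformly for $s\in[3/4,1)$,
\[
\int_VK(z,y)[w_0(y)-w_0(z)]\,dy\ge c\,e^{1-2s}-C\log(1/e)-C .
\]
So this integral is at least $1$ for $\theta_0<\theta\le\theta_1$, where $\theta_1\in(\theta_0,\pi)$ is independent of $s$. Let $w:=\Psi(\theta)w_0$, where $\Psi$ is smooth and even, $0\le\Psi\le1$, $\Psi=1$ near $[-\theta_0,\theta_0]$, and $\operatorname{supp}\Psi\subset(-\theta_1,\theta_1)$. We claim that, for all $s$ close to $1$,
\begin{equation}\label{sub}
\mathcal T_Vw\le-c\,x_1r^{\beta-1-2s}\qquad\text{in }H\setminus\partial V .
\end{equation}
By homogeneity we may take $r=1$. For $\theta_0<\theta\le\theta_1$, use the bound just proved and $w\le w_0$. For $\theta>\theta_1$, we have $\mathcal T_Vw=-c_{2,s}\int_{V\cap H}K^-w\le-cx_1$. Finally, as $s\to1$, the odd functions $(-\Delta)^sw$ converge in $C^1$ on the arc $|\theta|\le\theta_0$ to $-\Delta w=-(\beta^2-\lambda^2)\sin\lambda\theta$. As $\lambda\theta_0<\pi$, this proves \eqref{sub} in $V$.

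Fix $s$ so close to $1$ that \eqref{sub} holds and $p(s-\beta)\ge2-s$. The last condition can be met because $p(1-\beta)>1$.

\emph{Step 2. Localization.}
Let $w_1:=\zeta_1(r)w$, where $\zeta_1\ge0$ is smooth, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Then
\begin{equation}\label{sub2}
\mathcal T_Vw_1\le-c\,x_1r^{\beta-1-2s}+Cx_1\qquad\text{in }(H\setminus\partial V)\cap\{r<3\}.
\end{equation}
For $r\le1/4$ this follows from \eqref{sub} and \eqref{Kminus}. For $1/4<r<3$, the function $\mathcal T_Vw_1$ is odd, and it has bounded derivatives except on the outer side of $\partial V$. There $x_1\gtrsim1$, and Taylor's formula bounds $\mathcal T_Vw_1$ from above. Indeed, the inward normal derivative of $w_1$ is nonnegative on the face, and $\int_0^1t^{1-2s}dt<\infty$.

If $n=2$, put $\tilde w:=w_1$ and $\zeta_2:=1$. If $n\ge3$, put $\tilde w:=\zeta_2(x'')w_1$, where $\zeta_2:=(1-|x''|^2)_+^5$. In that case
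\[
\mathcal T_V\tilde w(x)-\zeta_2\mathcal T_Vw_1(x)=c_{n,s}\,\mathrm{P.V.}\int_H\one_{\mathcal Q_V}(x,y)K^-(x,y)w_1(y)[\zeta_2(x'')-\zeta_2(y'')]\,dy .
\]
The factor in front of the bracket is nonnegative and radial in $y''-x''$. We have $\zeta_2\in C^4$ and $-\Delta\zeta_2\le C\zeta_2$. So the mean of the bracket over $|y''-x''|=t$ is at most
\[
C\zeta_2(x'')\min\{t^2,1\}+C\min\{t^4,1\}.
\]
Now use \eqref{Kminus}, together with $w_1(y)\ls y_1r(y)^{\beta-1}$, $y_1w_1(y)\ls1$ and $M(r^{\beta-1})\ls r^{\beta-1}$. The integral is then at most $Cx_1(\zeta_2r^{\beta-1}+1)$. By \eqref{sub2}, in all dimensions,
\[
\mathcal T_\Omega\tilde w\le\mathcal T_V\tilde w\le Cx_1\qquad\text{a.e.\ in }H\cap B(0,3).
\]
The first inequality holds because $\tilde w\ge0$ in $H$ and $\tilde w=0$ outside $B(0,2)$.

Choose a nonzero odd $\psi\in C_c^\infty(\Omega\setminus\overline{B(0,3)})$ with $\psi\ge0$ in $H$. Then $\mathcal T_\Omega\psi\le-cx_1$ in $H\cap B(0,3)$. For large $A$, the function $\underline u:=\tilde w+A\psi\in H^1(\R^n)$ thus satisfies $\mathcal T_\Omega\underline u\le0$ a.e.\ there.

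\emph{Step 3. Comparison.}
For an odd $h\in\mathcal V$, let $h^\oplus$ be the odd extension of $h_+|_H$. Folding the integral onto $H\times H$ gives
\[
\E_\Omega(h,h)=c_{n,s}\iint_{\mathcal Q_\Omega\cap(H\times H)}\Big\{K^-(x,y)|h(x)-h(y)|^2+2K(x,\bar y)[h(x)^2+h(y)^2]\Big\}.
\]
Hence $h^\oplus\in\mathcal V$ and
\begin{equation}\label{oddmax}
\E_\Omega(h^\oplus,h^\oplus)\le\E_\Omega(h,h^\oplus).
\end{equation}

Let $q:=\one_{B(6e_1,1)}-\one_{B(-6e_1,1)}$, and let $u$ be the weak solution. It is odd by uniqueness. Taking $h=-u$ in \eqref{oddmax} shows that $u\ge0$ in $H$. Moreover, $u>0$ in $\Omega\cap H$, since at a zero we would have $0=(-\Delta)^su=-c_{n,s}\int_HK^-u<0$. Choose $\tau>0$ such that $\tau A\psi\le u$ in $H$, and let $h:=\tau\underline u-u$. Then $h^\oplus$ is bounded and vanishes outside $B(0,2)$. Therefore $\E_\Omega(u,h^\oplus)=0$ and
\[
\E_\Omega(\underline u,h^\oplus)=\int h^\oplus\,\mathcal T_\Omega\underline u\le0 .
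\]
To justify this identity, truncate the kernel near the diagonal. On $B(0,2)$ the truncations of $\mathcal T_\Omega\underline u$ are dominated by $Cr^{\beta-1}\delta^{1-2s}$, which is integrable.

By \eqref{oddmax}, $h^\oplus=0$. Hence $u\gtrsim r^\beta$ at $\theta=\pi/2$ for $r,|x''|<1/2$, whereas $u=0$ at $\theta=0$. On the arcs $0\le\theta\le\pi/2$ we have $\delta\sim r$ and $\int_0^{\pi/2}|\nabla u|^p\,d\theta\gtrsim r^{(\beta-1)p}$. Thus
\[
\int_\Omega(\delta^{1-s}|\nabla u|)^p\,d\mu\gtrsim\int_0^{1/2}r^{p(\beta-s)+1-s}\,dr=\infty .
\]
By \eqref{lower}, $(\delta^{1-s}|\nabla u|)^*\notin L^p(\sigma_s)$.
\end{proof}

\end{document}
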